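\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mea}{\mathfrak m}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\dm}{\,{\rm d}\mathfrak m}
\newcommand{\rr}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\RCD}{{\rm RCD}}
\newcommand{\LIP}{{\sf LIP}}
\newcommand{\Test}{{\sf Test}}
\newcommand{\loc}{{\sf loc}}
\newcommand{\Per}{{\rm Per}}
\newcommand{\Hess}{{\rm Hess}\,}
\newcommand{\Capa}{{\sf Cap}}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
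\DeclareMathOperator{\supp}{supp}

\title{Monotonicity formulas for $p$-harmonic functions in $\RCD(0,N)$ spaces,\\ up to the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the monotonicity formulas of nonlinear potential theory in $\RCD(0,N)$ spaces, for every $p\in(1,N)$ and every exponent $\beta\ge\frac{N-p}{N-1}$. This extends the theorem of Gigli and Violo, which is the case $p=2$. Rigidity and almost rigidity hold in the whole range, critical exponent included, except when $N=2$ and $\beta$ is critical, where rigidity is false.

As an application we obtain a sharp Minkowski-type inequality for the $p$-capacity of the parallel sets of an arbitrary compact set, for $1\le p<N$. We also give examples in which the formulas fail below the critical exponent.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

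On a manifold with nonnegative Ricci curvature, suitable integrals of the gradient of a positive harmonic function vary monotonically along its level sets, and are constant only on cones. This was found for the Green function by Colding \cite{Col} and Colding and Minicozzi \cite{CM}. Agostiniani, Fogagnolo and Mazzieri \cite{AFM} proved it for the electrostatic potential and deduced Willmore-type inequalities. The $p$-Laplacian gives a larger family of formulas, which yields the Minkowski inequality as $p\to1$. See \cite{FMP,AFM2} for the Euclidean space, Benatti, Fogagnolo and Mazzieri \cite{BFM} and Benatti, Pluda and Pozzetta \cite{BPP} for manifolds, and \cite{Wang} for $p$-Green functions.

In $\RCD(0,N)$ spaces the linear formulas are due to Gigli and Violo \cite{GV}, who recently used them to prove a Willmore inequality for the level sets of electrostatic potentials \cite{GV2}. See also \cite{Huang} for Green functions of non-collapsed spaces. To our knowledge no such formula was available in this setting for $p\ne2$, and the rigidity statements of \cite{GV,GV2} leave out the critical exponent. We fill both gaps, and then examine whether the range of exponents can be enlarged.

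\bigskip
\textbf{The monotonicity formula}

Let $(\X,\sfd,\mea)$ be a non-compact $\RCD(0,N)$ space, with $N\in[2,\infty)$, and let $p\in(1,N)$. We consider functions $u\in C(\X)$ such that
\begin{equation}\label{P}\tag{P}
\begin{cases}
0<u\le1=\max u,\\
u\text{ is $p$-harmonic in }\Omega\coloneqq\{u<1\},\\
u(x)\to0\text{ as }x\to\infty.
\end{cases}
\end{equation}
The solutions studied in \cite{GV} are of this form, with $p=2$, once truncated at height $1$ and extended by $1$. Theorem \ref{thm:mono} says that
\[
U_\beta(t)\coloneqq t^{-\beta\frac{N-1}{N-p}}\int|\nabla u|^{\beta+p-1}\dd\Per(\{u<t\}),\qquad t\in(0,1),
\]
is non-decreasing, and convex as a function of $1/t$, whenever
\[
\beta\ge\beta_*\coloneqq\frac{N-p}{N-1}.
\]
It also bounds $U_\beta'$ from below. For $p=2$ we recover \cite[Theorem 5.4]{GV}, with an additional term in the lower bound that survives at $\beta=\beta_*$.

\bigskip
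\textbf{Rigidity and almost rigidity}

Let $\beta\ge\beta_*$ and exclude the single case $N=2$, $\beta=\beta_*$. We prove that
\begin{itemize}
\item if $U'_\beta(t_0)=0$, then $\{u<t_0\}$ is a truncated cone (Theorem \ref{thm:rig});
\item if $U_\beta'(t_0)$ is small, then under natural a priori bounds $\X$ is close to an $\RCD(0,N)$ space that is a truncated cone outside a compact set (Theorem \ref{thm:almost}).
\end{itemize}
In the non-smooth setting the case $\beta=\beta_*$ is new also for $p=2$. In the excluded case rigidity fails already in $\rr^2$.

\bigskip
\textbf{A Minkowski inequality for arbitrary compact sets}

Assume that $\theta\coloneqq\lim_{r\to\infty}r^{-N}\mea(B_r(x))$ is positive. For $K\subset\X$ compact and $p\in[1,N)$, let $R_p(K)$ be the radius of the ball that has the same $p$-capacity as $K$ and is centered at the tip of a cone with volume ratio $\theta$. We show in Theorem \ref{thm:mink} that the parallel sets $K^r\coloneqq\{\sfd(\cdot,K)\le r\}$ satisfy
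\begin{equation}\label{eq:BM}
R_p(K^r)\ge R_p(K)+r,\qquad\forall r>0.
\end{equation}
For $p>1$, equality forces a conical structure. For $p=1$ and a smooth outward minimizing set in a manifold, the derivative of \eqref{eq:BM} at $r=0$ is the Minkowski inequality of \cite{BFM}. In $\rr^N$, \eqref{eq:BM} is a case of the Brunn--Minkowski inequality for capacity, for which we refer to \cite{CS} for convex bodies and to \cite{Akman} for compact sets.

\bigskip
\textbf{Optimality of the range}

Theorem \ref{thm:sharp} shows that the convexity statement fails for $0<\beta<\beta_*$, for all $N$ and $p$. For $N=2$ monotonicity itself fails for these $\beta$. In higher dimension, our proof of monotonicity applies to Riemannian manifolds whose Ricci curvature is nonnegative only in $\Omega$, and in this class $\beta_*$ is again the exact threshold, for every $p$.

One question remains open. We do not know whether, for $N>2$, a curvature bound on the whole of $\X$ gives monotonicity for some $\beta<\beta_*$. For $p=2$ we prove that one cannot go below $\frac{N-2}N$, even in $\rr^N$.

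\bigskip
\textbf{New estimates for $p$-harmonic functions}

The smooth proofs differentiate the equation outside the critical set, where $u$ is smooth. This is not possible here, and the argument of \cite{GV} relies on harmonic functions being, locally, test functions. Second order and Lipschitz regularity for the $p$-Laplacian in $\RCD$ spaces were obtained by Benatti and Violo \cite{BV} for $p$ in a certain range, and by Schulz and Violo \cite{SV} for all $p$. We start from the gradient estimate of \cite{SV}. Differentiating the $p$-energy along the heat flow, we show that suitable multiples of $\nabla u/|\nabla u|$ lie in the domain of the Ricci tensor of Gigli \cite{G} and Han \cite{Han}. This gives an integral form of the Riccati inequality for the level sets (Theorem \ref{thm:riccati}), on which everything else rests.

\bigskip
\textbf{Plan of the paper}

Section \ref{sec:pre} collects the results we quote, and Section \ref{sec:est} contains the Riccati inequality. Monotonicity is proved in Section \ref{sec:mono}, rigidity and almost rigidity in Section \ref{sec:rig}, and \eqref{eq:BM} in Section \ref{sec:mink}. The examples are in Section \ref{sec:sharp}.

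\section{Preliminaries and notations}\label{sec:pre}

Unless otherwise stated, $(\X,\sfd,\mea)$ is a non-compact $\RCD(0,N)$ space with $N\in[2,\infty)$ and $\supp\mea=\X$, and $n\le N$ is the dimension of its tangent module. We fix $p\in(1,N)$ and set
\[
\sigma\coloneqq\frac{N-p}{p-1},\qquad k\coloneqq\frac1{\beta_*}=1+\frac1\sigma,\qquad
\gamma_*\coloneqq\beta_*+p-2=\frac{(p-1)(N-2)}{N-1},\qquad \bar p\coloneqq\max\{p,2\}.
\]
The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Calculus tools}

We use the calculus of \cite{G}, summarized in \cite[Section 2]{GV}. For $f\in\Test(\X)$ one has $|\nabla f|\in W^{1,2}(\X)$ and $\Hess f(\nabla f)=|\nabla f|\nabla|\nabla f|$. Put $Q(f)\coloneqq\max\{|\Hess f|^2,(\Delta f)^2/N\}$, so that $|\nabla|\nabla f||^2\le Q(f)$. The Bochner inequality \cite{EKS,G,Han} gives
\begin{equation}\label{eq:bochner}
-\int|\nabla f|\la\nabla\varphi,\nabla|\nabla f|\ra\dm\ge\int\varphi\big(Q(f)+\la\nabla f,\nabla\Delta f\ra\big)\dm
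\end{equation}
for every nonnegative $\varphi\in W^{1,2}\cap L^\infty$ with compact support. Let $h_s$ be the heat flow. If $w\in\LIP_c(\X)$ is $L$-Lipschitz and $s>0$, then $h_sw\in\Test(\X)$ and, by the Bakry--Ledoux estimate \cite{EKS},
\begin{equation}\label{eq:BL}
|\nabla h_sw|^2+\tfrac{2s}N(\Delta h_sw)^2\le L^2.
\end{equation}

Let $\HH\coloneqq H^{1,2}_H(T\X)$. This Hilbert space is the closure of the test vector fields under a norm equivalent to $\|Y\|_{L^2}+\|\nabla Y\|_{L^2}+\|\dive Y\|_{L^2}$. If $f\in\Test(\X)$ and $\psi\in W^{1,2}\cap L^\infty$, then $\psi\nabla f\in\HH$ and the Leibniz rules hold, as one sees by approximating $\psi$ with $h_s\psi$. We regard $\nabla Y$ as the endomorphism $Z\mapsto\nabla_ZY$. For every $Y\in\HH$,
\begin{equation}\label{eq:ric}
\int\Big(\tr(\nabla Y\circ\nabla Y)+\frac{(\dive Y-\tr\nabla Y)^2}{N-n}\Big)\dm\le\int(\dive Y)^2\dm .
\end{equation}
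If $n=N$, then $\dive Y=\tr\nabla Y$ and the fraction is omitted. Indeed, by \cite[Theorem 3.6.7]{G} the measure ${\bf Ric}(Y,Y)$ has total mass $\int\big((\dive Y)^2-\tr(\nabla Y\circ\nabla Y)\big)\dm$, and by \cite[Section 4]{Han} it dominates the fraction.

\subsection{$p$-harmonic functions}

A function $u\in W^{1,p}_\loc(\Omega)$ is $p$-harmonic in the open set $\Omega$ if
\begin{equation}\label{eq:weak}
\int|\nabla u|^{p-2}\la\nabla u,\nabla\varphi\ra\dm=0,\qquad\forall\varphi\in\LIP_c(\Omega).
\end{equation}
The Harnack inequality and the maximum and comparison principles hold, as on any space with a locally doubling measure and a local Poincar\'e inequality \cite{BB}.

\begin{theorem}[Schulz--Violo \cite{SV}]\label{thm:SV}
Every $p$-harmonic function is locally Lipschitz. If $u\ge0$ is $p$-harmonic in $B_{2R}(x)$, then $|\nabla u|\le C(N,p)\,u/R$ $\mea$-a.e.\ in $B_R(x)$.
\end{theorem}

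In particular \eqref{eq:weak} extends to all $\varphi\in W^{1,2}(\X)$ with compact support in $\Omega$.

\subsection{Cones, ends and stability}

An open set $O\subset\X$ is a \emph{truncated cone with radial function $\rho$} if there are a Euclidean $N$-cone $\mathcal C$ over an $\RCD(N-2,N-1)$ space, with tip $o$, a number $r>0$, and a measure preserving bijective local isometry $\iota:O\to\mathcal C\setminus\bar B_r(o)$ with $\rho=\sfd_{\mathcal C}(o,\iota(\cdot))$.

\begin{theorem}[{\cite[Theorem 6.1]{GV}}]\label{thm:cone}
Let $O\subset\X$ be open, with $\partial O$ bounded and nonempty. Let $\rho\in C(\bar O)$ be equal to $r>0$ on $\partial O$ and larger than $r$ in $O$. If $|\nabla\rho|=1$ and $\Delta(\rho^2/2)=N$ in $O$, then $O$ is a truncated cone with radial function $\rho$.
\end{theorem}

By \cite[Proposition 3.7]{GV}, either $\X$ is the product of $\rr$ with a compact space, or the complement of each compact set has only one unbounded component.

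Along a pmGH-converging sequence of $\RCD(0,N)$ spaces we use the following facts from \cite{AH}. If $f_j\to f$ strongly in $L^2$, then $h_sf_j\to h_sf$ strongly in $W^{1,2}$ for each $s>0$. Strong $W^{1,2}$-convergence is preserved by sums, and implies strong $L^2$-convergence of the moduli of the gradients and strong $L^1$-convergence of their scalar products.

\section{New estimates for $p$-harmonic functions}\label{sec:est}

\subsection{Second order structure}

The next lemma replaces difference quotients with the heat flow. Differentiating one functional along the gradient flow of another is the flow interchange idea of \cite{MMS}.

\begin{lemma}\label{lem:heat}
Let $w\in\LIP_c(\X)$ be $L$-Lipschitz and $p$-harmonic in an open set $O$, and let $\eta\in\LIP_c(O)$ with $0\le\eta\le1$. Put $w_s\coloneqq h_sw$, $g_s\coloneqq|\nabla w_s|$ and
\[
D(s)\coloneqq\int\eta^2|\nabla w_s-\nabla w|^{\bar p}\dm,\qquad E(s)\coloneqq\int\eta^2g_s^{\bar p-2}Q(w_s)\dm .
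\]
Then $D(t)+\int_0^tE(s)\dd s\le Ct$ for $t\in(0,1]$. The constant depends only on $N$, $p$ and upper bounds for $L$, ${\rm Lip}\,\eta$ and $\mea(\supp\eta)$.
\end{lemma}

\begin{proof}
Let $\eps\in(0,1)$ and $\alpha\coloneqq(g_s^2+\eps)^{(p-2)/2}$. We have
\[
g_s\la\nabla\alpha,\nabla g_s\ra\ge-(2-p)^+\alpha\, Q(w_s),\qquad \alpha\ge cg_s^{\bar p-2},\qquad \alpha g_s^2\le C.
\]
Since $(2-p)^+<1$, \eqref{eq:bochner} with $\varphi=\eta^2\alpha$ and Young's inequality give
\[
-\frac{\rm d}{{\rm d}s}\,\frac1p\int\eta^2(g_s^2+\eps)^{p/2}\dm=-\int\eta^2\alpha\la\nabla w_s,\nabla\Delta w_s\ra\dm\ge cE(s)-C.
\]
Integrating and letting $\eps\to0$ we get, with $g\coloneqq|\nabla w|$,
\[
c\int_0^tE(s)\dd s\le Ct+\frac1p\int\eta^2(g^p-g_t^p)\dm .
\]
For vectors of length at most $L$ one has $\frac1p(|x|^p-|y|^p)+c|x-y|^{\bar p}\le|x|^{p-2}\la x,x-y\ra$. Testing the equation with $\eta^2(w-w_t)$ we therefore obtain
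\[
\frac1p\int\eta^2(g^p-g_t^p)\dm+cD(t)\le-2\int\eta(w-w_t)g^{p-2}\la\nabla w,\nabla\eta\ra\dm\le C\int_0^t\!\!\int\eta\, g^{p-1}|\Delta w_s|\dm\dd s.
\]
Now $g^{p-1}\le C\big(g_s^{(\bar p-2)/2}+|\nabla w_s-\nabla w|^{\bar p/2}\big)$. This is trivial for $p\le2$, and for $p>2$ it follows from $p-1\ge p/2$ and $g,g_s\le L$. By Cauchy--Schwarz and \eqref{eq:BL}, the last inner integral is then at most $CE(s)^{1/2}+C(D(s)/s)^{1/2}$. Absorbing the first term,
\begin{equation}\label{eq:gron}
D(t)+\int_0^tE(s)\dd s\le Ct+C\int_0^t\big(D(s)/s\big)^{1/2}\dd s .
\end{equation}
For $\delta>0$ let $M_\delta\coloneqq\sup_{t\le1}D(t)/(t+\delta)$, which is finite. Since $\int_0^t(1+\delta/s)^{1/2}\dd s\le2(t+\delta)$, \eqref{eq:gron} gives $M_\delta\le C+CM_\delta^{1/2}$. So $M_\delta$ is bounded uniformly in $\delta$, that is $D(t)\le Ct$. We conclude by inserting this in \eqref{eq:gron}.
\end{proof}

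From now on, for $u$ $p$-harmonic in an open set $\Omega$ we write $g\coloneqq|\nabla u|$ and, on $\{g>0\}$,
\[
\nu\coloneqq\frac{\nabla u}g,\qquad f_\nu\coloneqq\la\nabla f,\nu\ra,\qquad\nabla^\top f\coloneqq\nabla f-f_\nu\nu,\qquad A\coloneqq{\rm Id}+(p-2)\,\nu\otimes\nu .
\]
We call $\psi\in W^{1,2}\cap L^\infty$ \emph{admissible} if it has compact support in $\Omega$ and vanishes $\mea$-a.e.\ on $\{g<\delta\}$ for some $\delta>0$.

\begin{prop}\label{prop:structure}
We have $g^{\bar p/2}\in W^{1,2}_\loc(\Omega)$, so that $\nabla g$ is defined on $\{g>0\}$ by the chain rule. For each open $O\subset\subset\Omega$ there is a symmetric tensor $S$ on $O\cap\{g>0\}$, with $S\nu=\nabla g$, such that every admissible $\psi$ supported in $O$ satisfies
\begin{equation}\label{eq:cov}
\psi\nabla u\in\HH,\qquad\nabla_Z(\psi\nabla u)=\la\nabla\psi,Z\ra\nabla u+\psi\,SZ .
\end{equation}
\end{prop}

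\begin{proof}
Take $w\in\LIP_c(\X)$ equal to $u$ near $\bar O$, and apply Lemma \ref{lem:heat} with $\eta=1$ on $O$. We find $s_j\downarrow0$ with $E(s_j)\le C$. Put $f_j\coloneqq w_{s_j}$, $g_j\coloneqq|\nabla f_j|$ and
\[
G_j\coloneqq g_j^{\bar p/2},\qquad G\coloneqq g^{\bar p/2},\qquad T_j\coloneqq g_j^{\bar p/2-1}\Hess f_j .
\]
The fields $\nabla f_j$ are uniformly bounded and converge to $\nabla u$ in $L^2(O)$, while $T_j$, $\nabla G_j$ and $g_j^{\bar p/2-1}\Delta f_j$ are bounded in $L^2(O)$. Hence $G\in W^{1,2}_\loc(O)$ and $\nabla G_j\rightharpoonup\nabla G$. Along a subsequence, $T_j$ converges weakly to a symmetric tensor $T$.

The product of a weakly convergent sequence and a uniformly bounded, strongly convergent one converges weakly. So the identity $\frac{\bar p}2T_j\nabla f_j=g_j\nabla G_j$ passes to the limit. It says that $S\coloneqq g^{1-\bar p/2}T$ satisfies $S\nu=\nabla g$.

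If $\psi$ is admissible, so is $\tilde\psi\coloneqq\psi/G$. The fields $Y_j\coloneqq\tilde\psi G_j\nabla f_j\in\HH$ converge to $\psi\nabla u$ in $L^2$, and
\[
\nabla_ZY_j=\la\nabla(\tilde\psi G_j),Z\ra\nabla f_j+\tilde\psi g_jT_jZ,\qquad
\dive Y_j=\la\nabla(\tilde\psi G_j),\nabla f_j\ra+\tilde\psi G_j\Delta f_j .
\]
Thus $Y_j$ is bounded in $\HH$ and converges weakly there. Passing to the limit in the first identity gives \eqref{eq:cov}.
\end{proof}

\subsection{The Riccati inequality}

\begin{theorem}\label{thm:riccati}
Let $u$ be $p$-harmonic in $\Omega$. For every admissible $W\ge0$,
\begin{equation}\label{eq:riccati}
\int\frac{\la\nabla W,A\nabla g\ra}g\dm\le(p-1)\gamma_*\int W\,\frac{g_\nu^2}{g^2}\dm .
\end{equation}
\end{theorem}

\begin{proof}
Since $(\sqrt{W+\eps^2}-\eps)^2\to W$ in $W^{1,2}$ and boundedly, we can assume that $W=\psi^2$ with $\psi$ admissible. By Proposition \ref{prop:structure}, $Y\coloneqq\psi\nu=(\psi/g)\nabla u$ belongs to $\HH$. Let $\Pi\coloneqq{\rm Id}-\nu\otimes\nu$. As $S$ is symmetric and $S\nu=\nabla g$, \eqref{eq:cov} becomes
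\[
\nabla_ZY=\la\nabla\psi,Z\ra\nu+\frac\psi g\,\Pi SZ .
\]
The tensor $B\coloneqq\Pi S\Pi/g$ is symmetric of rank at most $n-1$, and
\[
\tr\nabla Y=\psi_\nu+\psi\tr B,\qquad
\tr(\nabla Y\circ\nabla Y)=\psi_\nu^2+\frac{\la\nabla W,\nabla^\top g\ra}g+W|B|^2 .
\]
Writing $Y=(\psi g^{1-p})\,g^{p-2}\nabla u$ and using \eqref{eq:weak}, we also get
\[
\dive Y=\psi_\nu+\psi\kappa,\qquad\kappa\coloneqq-(p-1)\frac{g_\nu}g .
\]
By Cauchy--Schwarz, where $\psi\ne0$,
\[
|B|^2+\frac{(\kappa-\tr B)^2}{N-n}\ge\frac{(\tr B)^2}{n-1}+\frac{(\kappa-\tr B)^2}{N-n}\ge\frac{\kappa^2}{N-1}.
\]
Here a fraction with zero denominator has zero numerator and is omitted. Therefore \eqref{eq:ric} yields
\[
\int\Big(\frac{\la\nabla W,\nabla^\top g\ra}g-\kappa W_\nu\Big)\dm\le\frac{N-2}{N-1}\int W\kappa^2\dm ,
\]
which is \eqref{eq:riccati}.
\end{proof}

\section{The monotonicity formula}\label{sec:mono}

In this section $u$ solves \eqref{P} and $\Omega=\{u<1\}$. We set
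\[
z\coloneqq gu^{-k}=\sigma|\nabla u^{-1/\sigma}|,\qquad\mu_t\coloneqq g^{p-1}\Per(\{u<t\},\cdot).
\]
The coarea formula (see \cite[Section 2]{GV}) gives, for nonnegative Borel functions $f$ and $\varphi$,
\begin{equation}\label{eq:coarea}
\int_\Omega\varphi(u)f g^p\dm=\int_0^1\varphi(t)\int f\dd\mu_t\dd t .
\end{equation}
Hence $U_\beta(t)=\int z^\beta\dd\mu_t$ is well defined for a.e.\ $t$, whatever Borel representative of $g$ is used.

\subsection{Decay estimates}

\begin{lemma}\label{lem:decay}
\begin{enumerate}[label=(\roman*)]
\item If $u\ge c_0>0$ on $\bar B_r(x)$, then $u\ge c_0(r/\sfd(\cdot,x))^\sigma$ outside $\bar B_r(x)$.
\item For every $t<1$, $z$ is bounded on $\{u<t\}$.
\item There is $\Lambda>0$ such that $\mu_t(\X)=\Lambda$ for a.e.\ $t\in(0,1)$.
\item For every $t\in(0,1]$, the set $\{u<t\}$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $d\coloneqq\sfd(\cdot,x)$. The Laplacian comparison $\Delta d^2\le2N$ gives $\dive(d^{1-N}\nabla d)\le0$ in $\X\setminus\{x\}$, which means that $d^{-\sigma}$ is $p$-subharmonic there. Test this inequality and the equation for $u$ with
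\begin{equation}\label{eq:barrier}
\varphi\coloneqq\big(c_0\min\{1,(r/d)^\sigma\}-u-\eps\big)^+,\qquad\eps>0.
\end{equation}
Strict monotonicity of $y\mapsto|y|^{p-2}y$ gives $\nabla\varphi=0$, hence $\varphi=0$. This proves (i).

Outside a large ball, Theorem \ref{thm:SV} gives $g\le Cu/d$. There $z\le Cu^{-1/\sigma}/d\le C$ by (i), and (ii) follows because $u$ is positive and locally Lipschitz in $\Omega$.

Testing \eqref{eq:weak} with $\varphi(u)$, $\varphi\in C^1_c(0,1)$, shows that $\mu_t(\X)$ is a.e.\ constant. The constant is not zero, since $u$ is not locally constant in $\Omega$. This is (iii).

By the maximum principle, each component of $\{u<t\}$ is unbounded. So for (iv) it suffices to exclude that $\X$ is the product of $\rr$ with a compact space. For all $\varphi\in\LIP_c(\X)$ equal to $1$ near $\{u=1\}$, the integral $\int_\Omega g^{p-2}\la\nabla u,\nabla\varphi\ra\dm$ has the same value. Taking $\varphi$ to be a function of $u$, we see that this value is $\Lambda$. A cut-off between $B_R(x)$ and $B_{2R}(x)$ then gives $\Lambda\le CR^{-p}\mea(B_{2R}(x))$ for large $R$. This is impossible if the volume grows linearly.
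\end{proof}

\subsection{Monotonicity}

For $\beta\ge\beta_*$ we define, on $\Omega\cap\{g>0\}$,
\[
\mathcal D_\beta\coloneqq\beta\,u^2g^{p-2}z^{\beta-2}\Big(\frac{\beta+p-2}{p-1}\,|\nabla^\top z|^2+(\beta-\beta_*)\,z_\nu^2\Big),
\]
and we set $\mathcal D_\beta\coloneqq0$ elsewhere. Since $\beta+p-2\ge\gamma_*\ge0$, we have $\mathcal D_\beta\ge0$.

\begin{theorem}\label{thm:mono}
Let $\X$ be a non-compact $\RCD(0,N)$ space, $N\in[2,\infty)$, let $p\in(1,N)$ and let $u$ solve \eqref{P}. For every $\beta\ge\frac{N-p}{N-1}$, the function $U_\beta$ has a locally Lipschitz representative on $(0,1)$, which is non-decreasing and is a convex function of $1/t$. Moreover
\begin{equation}\label{eq:main}
t^2\,U_\beta^{\prime-}(t)\ge\int_{\{u<t\}}\mathcal D_\beta\dm,\qquad\forall t\in(0,1],
\end{equation}
where $U_\beta^{\prime-}$ is the left derivative, and $U_\beta^{\prime-}(1)\in[0,\infty]$ is its limit as $t\uparrow1$.
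\end{theorem}

As in \cite{CM,AFM,GV}, we first prove a second order differential inequality and then use the boundedness of $U_\beta$ near $0$. Set
\begin{equation}\label{eq:a}
a\coloneqq1+k\gamma_*=2+k(p-2),\qquad\text{so that}\qquad u^az^{p-2}=u^2g^{p-2}.
\end{equation}

\begin{lemma}\label{lem:F}
Let $F\in C^1([0,\infty))$ be nonnegative and zero near $0$. For every nonnegative $\xi\in\LIP_c(\Omega)$,
\[
\int\xi u^a\Big(\frac{F'(z)}z|\nabla^\top z|^2+(p-1)\frac{zF'(z)-\gamma_*F(z)}{z^2}\,z_\nu^2\Big)\dm\le-\int u^a\frac{F(z)}z\la\nabla\xi,A\nabla z\ra\dm .
\]
\end{lemma}

\begin{proof}
Put $y\coloneqq z_\nu/z$ and $\tau\coloneqq g/u$. Then
\[
\frac{g_\nu}g=y+k\tau,\qquad\frac{A\nabla g}g=\frac{A\nabla z}z+(p-1)k\tau\,\nu .
\]
Let $W\ge0$ be admissible. Testing \eqref{eq:weak} with $Wg^{2-p}/u$ gives
\[
\int W_\nu\tau\dm=\int W\big(\tau^2+(p-2)\tau(y+k\tau)\big)\dm .
\]
Substituting in \eqref{eq:riccati},
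\begin{align*}
\int\frac{\la\nabla W,A\nabla z\ra}z\dm&\le(p-1)\int W\big(\gamma_*(y+k\tau)^2-k\tau^2-k(p-2)\tau(y+k\tau)\big)\dm\\
&=(p-1)\int W(\gamma_*y^2+a\tau y)\dm ,
\end{align*}
where we used $k(\gamma_*-p+2)=1$. Now take $W=\xi u^aF(z)$. Since $\la\nabla u^a,A\nabla z\ra/z=(p-1)a\,u^a\tau y$, the terms containing $\tau y$ cancel, and what remains is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
Let $\chi$ be smooth and non-decreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. For $\delta>0$ set
\[
\chi_\delta(s)\coloneqq\chi(s/\delta),\qquad\Phi_\delta(s)\coloneqq\int_0^s\beta r^{\beta-1}\chi_\delta(r)\dd r,\qquad U_{\beta,\delta}(t)\coloneqq\int\Phi_\delta(z)\dd\mu_t .
\]
Then $|U_{\beta,\delta}-U_\beta|\le(2\delta)^\beta\Lambda$. Apply Lemma \ref{lem:F} with $F(s)=\beta s^{\beta+p-2}\chi_\delta(s)$. The terms containing $\chi'_\delta$ are nonnegative, so by \eqref{eq:a}
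\begin{equation}\label{eq:div}
(p-1)\int\xi\,\chi_\delta(z)\mathcal D_\beta\dm\le-\int u^2g^{p-2}\la\nabla\xi,A\nabla\Phi_\delta(z)\ra\dm .
\end{equation}
Choose $\xi=\varphi(u)$ with $0\le\varphi\in C_c^\infty(0,1)$. Testing \eqref{eq:weak} with $u^2\varphi'(u)\Phi_\delta(z)$ and using \eqref{eq:coarea}, we find
\begin{equation}\label{eq:second}
-\int u^2g^{p-2}\la\nabla\varphi(u),A\nabla\Phi_\delta(z)\ra\dm=(p-1)\int_0^1(t^2\varphi')'\,U_{\beta,\delta}\dd t .
\end{equation}
Letting $\delta\downarrow0$ we obtain, in the sense of distributions on $(0,1)$,
\begin{equation}\label{eq:convex}
(t^2U_\beta')'\ge u_*(\mathcal D_\beta\,\mea)\ge0 .
\end{equation}
Hence $f(s)\coloneqq U_\beta(1/s)$ has a convex representative on $(1,\infty)$. By Lemma \ref{lem:decay}, $f$ is bounded as $s\to\infty$. So $f$ is non-increasing and $f'(s)\to0$, that is, $U_\beta$ is non-decreasing and $t^2U_\beta^{\prime-}(t)\to0$ as $t\to0$. Integrating \eqref{eq:convex} over $(0,t)$ gives \eqref{eq:main}.
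\end{proof}

\section{Rigidity and almost rigidity from the monotonicity formula}\label{sec:rig}

In this section $\beta\ge\beta_*$, and we require $\beta>\beta_*$ if $N=2$.

\subsection{Rigidity}

\begin{theorem}\label{thm:rig}
Let $u$ solve \eqref{P} and let $t_0\in(0,1]$. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $U_\beta^{\prime-}(t_0)=0$;
\item $z$ is constant in $O\coloneqq\{u<t_0\}$;
\item $O$ is a truncated cone whose radial function is a multiple of $u^{-1/\sigma}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (c) implies (b), and (b) implies (a) because $\mu_t(\X)$ is constant. If $z\equiv z_0$ in $O$, then $z_0>0$ since $\Lambda>0$, and $\rho\coloneqq(\sigma/z_0)u^{-1/\sigma}$ satisfies $|\nabla\rho|=1$. The equation for $u$ becomes $\dive(\rho^{1-N}\nabla\rho)=0$, that is $\Delta(\rho^2/2)=N$. So (c) follows from Theorem \ref{thm:cone}.

Assume (a). By Theorem \ref{thm:mono}, $U_\beta$ is constant on $(0,t_0)$ and $\mathcal D_\beta=0$ in $O$. If $\beta>\beta_*$, the function $z^{\bar p/2}\in W^{1,2}_\loc$ has zero gradient in the connected set $O$, and (b) follows. It remains to treat $\beta=\beta_*$ and $N>2$. Then $\gamma_*>0$, and $\mathcal D_{\beta_*}=0$ gives only
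\begin{equation}\label{eq:tan}
\nabla^\top z=0,\qquad\text{equivalently}\qquad\nabla^\top g=0,\qquad\text{in }O\cap\{g>0\}.
\end{equation}

\emph{Step 1: $z$ is continuous and positive in $O$.} Apply \eqref{eq:main} with the exponent $\beta_*+\gamma_*>\beta_*$. It shows that $z^{2\gamma_*-2}|\nabla z|^2$, extended by zero on $\{z=0\}$, is locally integrable. So the functions $(z^{\gamma_*}-\eps)^+$ are locally bounded in $W^{1,2}$, and $z^{\gamma_*}\in W^{1,2}_\loc(\Omega)$. Put $Y\coloneqq u^a\nabla z^{\gamma_*}$. For $\beta=\beta_*$ we have
\[
u^2g^{p-2}\nabla\Phi_\delta(z)=\frac{\beta_*}{\gamma_*}\chi_\delta(z)Y\longrightarrow\frac{\beta_*}{\gamma_*}Y\quad\text{in }L^2_\loc .
\]
By \eqref{eq:div}, the divergence of $AY$ is a nonnegative measure. By \eqref{eq:second}, its integral against $\varphi(u)$ vanishes for all nonnegative $\varphi\in C_c^\infty(0,t_0)$, because $U_{\beta_*}$ is constant on $(0,t_0)$. So this measure is zero in $O$. By \eqref{eq:tan} we have $AY=(p-1)Y$, hence
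\[
\dive(u^a\nabla z^{\gamma_*})=0\quad\text{in }O .
\]
Thus $z^{\gamma_*}$ is harmonic for the measure $u^a\mea$, which is locally comparable to $\mea$. It is nonnegative and not identically zero, so by the Harnack inequality it is continuous and positive in $O$.

\emph{Step 2: $g^{\gamma_*}$ is harmonic in $O$.} Let $V\coloneqq g^{p-2}\nabla u$. By \eqref{eq:a},
\[
g^{\gamma_*}=u^{a-1}z^{\gamma_*},\qquad Y=(a-1)u^2g^{p-2}\nabla z^{\beta_*},\qquad\nabla g^{\gamma_*}=u^{-1}Y+(a-1)z^{\beta_*}V .
\]
Both $Y$ and $V$ are divergence free, so
\[
\Delta g^{\gamma_*}=-u^{-2}\la\nabla u,Y\ra+(a-1)\la\nabla z^{\beta_*},V\ra=0 .
\]

\emph{Step 3: conclusion.} Define $r\coloneqq g^{-\frac{p-1}{N-1}}$, so that $r^{2-N}=g^{\gamma_*}$ and $V=r^{1-N}\nu$. Being a power of a positive harmonic function, $r$ coincides locally with a test function. By \eqref{eq:tan}, $\nabla r=\lambda\nu$ with $\lambda\coloneqq\la\nabla r,\nabla u\ra/g$.

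Since $g$ is locally bounded below in $O$, every function in $\LIP_c(O)$ is admissible. So $\nabla u$ is locally a bounded element of $\HH$, and $\lambda\in W^{1,2}_\loc\cap L^\infty_\loc(O)$. The fields $V$ and $\nabla r^{2-N}=(2-N)\lambda V$ are both divergence free, whence $\lambda_\nu=0$. Applying \eqref{eq:cov} locally to $\nabla r=(\lambda/g)\nabla u$, and using \eqref{eq:tan}, we get
\[
\Hess r(\nu)=\Big(\lambda_\nu-\lambda\frac{g_\nu}g\Big)\nu+\frac\lambda g\nabla g=0 .
\]
Therefore $\nabla\lambda^2=\nabla|\nabla r|^2=2\lambda\,\Hess r(\nu)=0$. So the Sobolev function $\lambda$ takes at most two values in the connected set $O$, and hence is constant.

Finally $\lambda\nabla u=g\nabla r=r^{-\sigma-1}\nabla r$ and $r^{-\sigma}=g^{\beta_*}$, so $\sigma\lambda u+g^{\beta_*}$ is constant in $O$. The constant is zero, because $u$ and $g$ vanish at infinity. Hence $z^{\beta_*}=g^{\beta_*}/u=-\sigma\lambda$, which is (b).
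\end{proof}

\subsection{Almost rigidity}

We state the result at the level $t=1$. For other levels, apply it to $\min\{u/t,1\}$. The a priori bounds below play the role of those in \cite[Theorem 7.2]{GV}, where the uniform decay of $u$ is deduced from a condition on the volume growth.

\begin{theorem}\label{thm:almost}
Fix $N,p,\beta$ as above and numbers $L,R,\eps>0$. Let $\omega:[0,\infty)\to(0,1]$ be continuous, smaller than $1$ on $(R,\infty)$, and vanishing at infinity. Then there is $\delta>0$ with the following property.

Let $(\X,\sfd,\mea,x)$ be a pointed non-compact $\RCD(0,N)$ space with $\mea(B_1(x))=1$. Let $u$ be an $L$-Lipschitz solution of \eqref{P} such that
\[
u(x)=1,\qquad u\le\omega(\sfd(\cdot,x)),\qquad U_\beta^{\prime-}(1)\le\delta .
\]
Then $(\X,\sfd,\mea,x)$ has pmGH-distance less than $\eps$ from a pointed $\RCD(0,N)$ space $(\X',\sfd',\mea',x')$ such that $\X'\setminus K$ is a truncated cone for some compact set $K\subset\bar B_R(x')$.
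\end{theorem}

\begin{proof}
Suppose that $(\X_j,\sfd_j,\mea_j,x_j,u_j)$ are counterexamples for $\delta=1/j$. Along a subsequence, the spaces converge, inside a common proper metric space, to a non-compact $\RCD(0,N)$ space $(\X,\sfd,\mea,x)$. We can also assume that $u_j$ converges uniformly to an $L$-Lipschitz function $u$ with $u(x)=1$ and $u\le\omega(\sfd(\cdot,x))$. Since $u_j\ge1/2$ on $\bar B_{1/(2L)}(x_j)$, Lemma \ref{lem:decay}(i) gives $u>0$.

\emph{Step 1: strong convergence.} Let $\psi$ be smooth, with $\psi(0)=0$ and $\psi'\in C_c^\infty(0,1)$. We claim that $\psi(u_j)\to\psi(u)$ strongly in $W^{1,2}$. We can assume that $|\psi'|\le1$. Choose $\tau>0$ with $\supp\psi'\subset(\tau,1)$. The functions $w_j\coloneqq(u_j-\tau)^+$ have uniformly bounded supports, and Lemma \ref{lem:heat} with $\eta=|\psi'(u_j)|$ gives
\[
\big\|\psi'(u_j)\,|\nabla w_j-\nabla h_sw_j|\big\|_{L^2(\mea_j)}\le Cs^{1/\bar p},
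\]
with $C$ independent of $j$. For fixed $s$, $h_sw_j\to h_sw$ strongly in $W^{1,2}$, where $w\coloneqq(u-\tau)^+$. Letting first $j\to\infty$ and then $s\to0$, we obtain $\int|\nabla\psi(u_j)|^2\dd\mea_j\to\int|\nabla\psi(u)|^2\dm$. This proves the claim.

\emph{Step 2: $u$ solves \eqref{P}.} Let $f\in\LIP_c(\{u<1\})$. Take $\zeta\in C_c^\infty(0,1)$ with $\zeta(u)=1$ on $\supp f$, and $\psi$ as above with $\psi'=1$ near $\supp\zeta$. Extend $f$ to a Lipschitz function with bounded support on the ambient space, and let $f_j$ be its restriction to $\X_j$. By $p$-harmonicity,
\[
\int|\nabla\psi(u_j)|^p\dd\mea_j\le\int\big|\nabla\big(\psi(u_j)+\zeta(u_j)h_sf_j\big)\big|^p\dd\mea_j .
\]
The functions on both sides are equi-Lipschitz, have uniformly bounded supports, and converge strongly in $W^{1,2}$. Letting $j\to\infty$ and then $s\to0$ gives $\int|\nabla\psi(u)|^p\dm\le\int|\nabla(\psi(u)+f)|^p\dm$. Hence $u$ is $p$-harmonic in $\{u<1\}$.

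\emph{Step 3: conclusion.} Let $U_{\beta}^{j}$ be the function associated with $u_j$. For $\varphi\in C_c(0,1)$,
\[
\int_0^1\varphi\, U^j_\beta\dd t=\int\varphi(u_j)u_j^{-k\beta}|\nabla u_j|^{\beta+p}\dd\mea_j\longrightarrow\int_0^1\varphi\, U_\beta\dd t,
\]
by Step 1 and the bound $|\nabla u_j|\le L$. By Theorem \ref{thm:mono}, $0\le t^2(U^j_\beta)'\le1/j$, so $U_\beta$ is constant. By Theorem \ref{thm:rig}, $\{u<1\}$ is a truncated cone, and $\{u=1\}\subset\bar B_R(x)$. This is a contradiction for large $j$.
\end{proof}

\section{The capacitary potential and the Minkowski inequality}\label{sec:mink}

In this section $\theta\coloneqq\lim_{r\to\infty}r^{-N}\mea(B_r(x))>0$. We use the sharp isoperimetric inequality of \cite{BK}, written for the perimeter by means of \cite{ADG}:
\begin{equation}\label{eq:iso}
\Per(E)\ge N\theta^{1/N}\mea(E)^{\frac{N-1}N}\qquad\text{for bounded Borel sets }E.
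\end{equation}
For $K$ compact and nonempty and $p\in[1,N)$, define $\Capa_p(K)$ and $R_p(K)$ by
\[
\Capa_p(K)\coloneqq\inf\Big\{\int|\nabla f|^p\dm:\ f\in\LIP_c(\X),\ f\ge1\text{ on }K\Big\}=N\theta\,\sigma^{p-1}R_p(K)^{N-p},
\]
where $\sigma^{p-1}\coloneqq1$ if $p=1$.

\begin{theorem}\label{thm:mink}
For every $p\in[1,N)$, every nonempty compact set $K\subset\X$ and every $r>0$,
\[
R_p(K^r)\ge R_p(K)+r .
\]
If $p>1$ and equality holds for some $r$, then for every $s\in(0,r)$ the unbounded component of $\X\setminus K^s$ is a truncated cone.
\end{theorem}

Equality holds for balls centered at the tip of a cone. If $K$ is a smooth outward minimizing domain in a manifold, then $\Capa_1(K)=|\partial K|$ and $\Capa_1(K^r)\le|\partial K^r|=|\partial K|+r\int_{\partial K}H+o(r)$. So the case $p=1$ contains the inequality
\[
\int_{\partial K}H\ge(N-1)(N\theta)^{\frac1{N-1}}|\partial K|^{\frac{N-2}{N-1}}
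\]
of \cite{BFM}. We do not address the equality case for $p=1$.

We first bound $U_\beta$ from below. The proof begins with the classical isocapacitary computation (cf.\ \cite{BFM,GV2}).

\begin{lemma}\label{lem:limit}
Let $p\in(1,N)$, let $u$ solve \eqref{P}, and define $R$ by $\Lambda=N\theta\sigma^{p-1}R^{N-p}$. Then $U_\beta(0^+)\ge\Lambda(\sigma/R)^\beta$ for all $\beta\ge\beta_*$.
\end{lemma}

\begin{proof}
Write $\mea(\{u>t\})=\theta\varrho(t)^N$. By the coarea formula, H\"older's inequality and \eqref{eq:iso}, for a.e.\ $t$,
\[
-N\theta\varrho^{N-1}\varrho'\ge\int g^{-1}\dd\Per(\{u<t\})\ge\Lambda^{-\frac1{p-1}}\big(N\theta\varrho^{N-1}\big)^{\frac p{p-1}} .
\]
This means that $(\varrho^{-\sigma})'\ge R^{-\sigma}$. As $\varrho^{-\sigma}$ is non-decreasing and positive, we get $\mea(\{u>t\})\le\theta R^Nt^{-N/\sigma}$. On the other hand, by \eqref{eq:coarea} and Jensen's inequality,
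\[
\mea(\{u>t\})\ge\int_t^1s^{-kp}\int z^{-p}\dd\mu_s\dd s\ge\Lambda\int_t^1s^{-kp}\big(U_\beta(s)/\Lambda\big)^{-p/\beta}\dd s .
\]
Note that $kp-1=N/\sigma$. Multiplying by $t^{N/\sigma}$ and letting $t\to0$, we get $\frac\sigma N\Lambda(U_\beta(0^+)/\Lambda)^{-p/\beta}\le\theta R^N$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mink}]
We assume $p>1$ until the last step. Fix $r>0$ and put $E\coloneqq K^r$, $d\coloneqq\sfd(\cdot,E)$.

\emph{Step 1: the potential.} By \eqref{eq:iso}, the Sobolev inequality holds with exponent $p^*\coloneqq\frac{Np}{N-p}$. Let $\mathcal A\subset L^{p^*}$ be the closure of the competitors for $\Capa_p(E)$ in the norm $\|\nabla f\|_{L^p}$, and let $u$ minimize this norm in $\mathcal A$. Then $0\le u\le1$, $u=1$ on $E$, $\int g^p\dm=\Capa_p(E)$, and
\begin{equation}\label{eq:var}
\int g^{p-2}\la\nabla u,\nabla f\ra\dm\ge\int g^p\dm,\qquad\forall f\in\mathcal A .
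\end{equation}
In particular $u$ is $p$-superharmonic in $\X$ and $p$-harmonic outside $E$. It vanishes at infinity by the Harnack inequality, because $u\in L^{p^*}$ and unit balls have measure at least $\theta$.

For each $x\in K$, testing with \eqref{eq:barrier}, with $c_0=1$, gives $u\ge(r/\sfd(\cdot,x))^\sigma$ outside $E$. Hence $u\ge(1+d/r)^{-\sigma}$. So $u$ is continuous and solves \eqref{P}. By \eqref{eq:coarea}, $\Lambda=\Capa_p(E)$, and by the maximum principle $\Omega$ is the unbounded component of $\X\setminus E$. Setting $v\coloneqq1-u$ and applying Theorem \ref{thm:SV} to $v$, we have
\begin{equation}\label{eq:bdry}
cg\le\frac vd\le C\qquad\text{in }\Omega .
\end{equation}
Thus $z$ and $U_1$ are bounded. Integrating \eqref{eq:main} over $(1/2,1)$, with $\beta=1>\beta_*$, we get for every $\delta>0$
\begin{equation}\label{eq:carleson}
\int_{\{1/2<u<1,\ z>\delta\}}v\,g^{p-2}z_\nu^2\dm<\infty .
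\end{equation}

\emph{Step 2: the energy near the boundary.} Let $e(\eps)\coloneqq\int_{\{d\le\eps\}}g^p\dm$. We claim that
\begin{equation}\label{eq:layer}
\Theta\coloneqq\limsup_{\eps\to0}\frac{e(\eps)}\eps\ge U_1(1^-).
\end{equation}
Let $\eta_\eps$ be the piecewise linear function equal to $0$ outside $(\eps,1/2)$ and to $1$ on $[2\eps,1/4]$. Put $\ell\coloneqq\log(v/d)$. By \eqref{eq:bdry}, $|\ell|\le C_\delta$ on $\{z>\delta,\ u\ge1/2\}$. Moreover $\ell_\nu\le1/d-g/v$. Testing \eqref{eq:weak} with $\eta_\eps(v)(z-\delta)^+\ell$ gives
\begin{align*}
\int\eta_\eps(v)\frac{(z-\delta)^+g^p}v\dm\le{}&\int\eta_\eps(v)\frac{zg^{p-1}}d\dm\\
&+C_\delta\int|\eta_\eps'(v)|g^p\dm+C_\delta\int_{\{z>\delta\}}\eta_\eps(v)g^{p-1}|z_\nu|\dm .
\end{align*}
We compare the four terms as $\eps\to0$, writing $L_\eps\coloneqq\log(1/\eps)$.
\begin{itemize}
\item By \eqref{eq:coarea}, the left-hand side is at least $(U_1(1^-)-\delta\Lambda-o(1))L_\eps$.
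\item Where $\eta_\eps(v)\ne0$ we have $d\ge c\eps$ and $z=u^{-k}g\le(1+Cd)g$. So the first term on the right is at most $C+\int_{c\eps}^\infty e(s)s^{-2}\dd s\le(\Theta+o(1))L_\eps$.
\item The second term is bounded, by \eqref{eq:coarea}.
\item The third term is $O(L_\eps^{1/2})$, by Cauchy--Schwarz, \eqref{eq:carleson} and $\int\eta_\eps(v)g^p/v\dm\le\Lambda L_\eps$.
\end{itemize}
Dividing by $L_\eps$, and letting $\eps\to0$ and then $\delta\to0$, we obtain \eqref{eq:layer}.

\emph{Step 3: the derivative of the capacity.} Let $f\in\LIP_c(\X)$ be equal to $1$ on $K^{r+\eps}=\{d\le\eps\}$. By \eqref{eq:var} and H\"older's inequality, $\Lambda\le(\Lambda-e(\eps))^{1-1/p}\|\nabla f\|_{L^p}$. Hence
\[
\Capa_p(K^{r+\eps})\ge\Lambda^p(\Lambda-e(\eps))^{1-p}\ge\Lambda+(p-1)e(\eps).
\]
Suppose that the monotone function $s\mapsto\Capa_p(K^s)$ is differentiable at $r$. By \eqref{eq:layer}, Theorem \ref{thm:mono} and Lemma \ref{lem:limit},
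\begin{equation}\label{eq:chain}
\frac{\rm d}{{\rm d}r}\Capa_p(K^r)\ge(p-1)U_1(1^-)\ge(p-1)U_1(0^+)\ge(N-p)\frac{\Capa_p(K^r)}{R_p(K^r)} .
\end{equation}
Thus $\frac{\rm d}{{\rm d}r}R_p(K^r)\ge1$ for a.e.\ $r$. Since $R_p(K^r)$ is non-decreasing in $r$, the inequality follows.

If equality holds at $r$, then applying the inequality to $K$ and to $K^s$ shows that $R_p(K^s)=R_p(K)+s$ on $[0,r]$. So \eqref{eq:chain} is a chain of equalities at every $s\in(0,r)$. The function $U_1$ of the potential of $K^s$ is then constant, and Theorem \ref{thm:rig} applies.

\emph{Step 4: $p=1$.} Clearly $\limsup_{p\downarrow1}\Capa_p(K^r)\le\Capa_1(K^r)$. For the lower bound we use a standard argument (cf.\ \cite{AFM2}). Let $f$ be a competitor for $K$ with $0\le f\le1$, and put $q\coloneqq\frac{p(N-1)}{N-p}$. Let $C_S$ be the constant in the $L^1$-Sobolev inequality. Then
\[
\|f\|_{L^{p^*}}^q\le C_S\int|\nabla f^q|\dm\le C_S\,q\,\|f\|_{L^{p^*}}^{q-1}\|\nabla f\|_{L^p}.
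\]
Consequently $\Capa_1(K)\le\int|\nabla f^q|\dm\le q(C_Sq)^{q-1}\|\nabla f\|^q_{L^p}$. Since $q\to1$ as $p\downarrow1$, this gives $\liminf_{p\downarrow1}\Capa_p(K)\ge\Capa_1(K)$. As $\sigma^{p-1}\to1$, we conclude by passing to the limit in the inequality for $p>1$.
\end{proof}

\section{Optimality of the range}\label{sec:sharp}

\begin{remark}\label{rmk:exterior}
Theorem \ref{thm:mono} holds on any complete $N$-dimensional Riemannian manifold with ${\rm Ric}\ge0$ in $\Omega=\{u<1\}$. Indeed, $u$ is smooth in the open set $\Omega\cap\{g>0\}$, and \eqref{eq:ric} is needed only for fields supported there. The gradient estimate is local \cite{WZ}. Finally, in Lemma \ref{lem:decay}(i)--(ii) one can use the distance $d$ from $\{u=1\}$, which satisfies $\Delta d\le(N-1)/d$ in $\Omega$.
\end{remark}

By items (ii) and (iii) below, $\beta_*$ is the exact threshold for monotonicity in this class.

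\begin{theorem}\label{thm:sharp}
Let $1<p<N$ and $0<\beta<\beta_*$.
\begin{enumerate}[label=(\roman*)]
\item For every real $N\ge2$, there are an $\RCD(0,N)$ space and a solution of \eqref{P} for which $U_\beta$ is not a convex function of $1/t$.
\item Let $N=2$ and let $u$ be the $p$-capacitary potential of a smooth convex body in $\rr^2$ other than a disc. Then $U_\beta$ is not non-decreasing. Moreover $U_{\beta_*}$ is constant although $z$ is not.
\item For every integer $N\ge3$, there are a complete Riemannian $N$-manifold and a solution of \eqref{P} such that $\Omega$ is flat and $U_\beta^{\prime-}(1)<0$.
\item If $p=2$, $N\ge3$ is an integer and $\beta<\frac{N-2}N$, there is a solution of \eqref{P} in $\rr^N$ with $U_\beta^{\prime-}(1)<0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\X=[0,\infty)$ with measure $f(r)^{N-1}\dd r$, where $f(r)\coloneqq\min\{r,(1+r)/2\}$. This space is $\RCD(0,N)$, because $f$ is concave. The solution with $\{u=1\}=[0,1/2]$ is $u(r)=c\int_r^\infty f^{-\sigma-1}$ for $r\ge1/2$. On $(1/2,1)$ it equals $c'r^{-\sigma}+b$, with $b>0$. On the corresponding interval of levels, $U_\beta(t)=C(1-b/t)^{\beta/\beta_*}$, which is strictly concave in $1/t$.

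(ii) By \cite{Lewis,CS}, $u$ is smooth in $\Omega$, has no critical points there, and has convex level curves. By \cite{KV} (see also \cite{CS}), $z$ has a limit $z_\infty$ at infinity. The curvature of the level curves is $H=(p-1)g_\nu/g$. Since $\beta_*=2-p$, we have $tU_{\beta_*}(t)=\int_{\{u=t\}}g$, and
\[
\frac{\rm d}{{\rm d}t}\int_{\{u=t\}}g=\int_{\{u=t\}}\Big(\frac{g_\nu}g-H\Big)=\sigma\int_{\{u=t\}}H=2\pi\sigma .
\]
As $U_{\beta_*}$ is bounded near $0$, it is constant, and hence equal to $\Lambda z_\infty^{\beta_*}$. By Jensen's inequality,
\[
U_\beta(t)\le\Lambda z_\infty^\beta=U_\beta(0^+),
\]
with equality only if $z=z_\infty$ on $\{u=t\}$. If $U_\beta$ were non-decreasing, $z$ would therefore be constant. But then $H$ is constant on each level curve, and the body is a disc.

(iii) and (iv) We connect the exterior of a ball to a concave cavity through a small neck. Let $e$ be a unit vector, $r>0$ small, $\Omega_0\coloneqq\{|x|>1\}$, and
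\[
D_r\coloneqq\{r<|x-e|<1\}\quad\text{in case (iii)},\qquad D_r\coloneqq B_{1/4}\big((\tfrac34-r)e\big)\quad\text{in case (iv)}.
\]
The segment from $e$ to $(1-r)e$ joins $\partial\Omega_0$ to $\partial D_r$ orthogonally. Attach to $\Omega_0$ and $D_r$ a solid tube of radius $r/10$ around this segment, and smooth the two edges at scale $r$ by enlarging the domain. Call the result $\Omega_r$.

In case (iv), $\Omega_r$ is a domain in $\rr^N$. In case (iii), we regard $\Omega_0$, $D_r$ and the tube as disjoint, and glue them only at the two ends of the tube. Then $\bar\Omega_r$ is a flat manifold with one Euclidean end, bounded by two topological spheres. We fill these with balls and extend the metric arbitrarily.

Let $\mathcal N_r$ be the set of points of $\bar\Omega_r$ at intrinsic distance at most $10r$ from $e$. It contains the tube and, in case (iii), the inner sphere of $D_r$. We perform the smoothing so that, after rescaling by $1/r$, the geometry of $\Omega_r$ near $\mathcal N_r$ is bounded uniformly in $r$. Harnack and barrier estimates at scale $r$ then hold there with uniform constants.

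Let $u$ be the $p$-capacitary potential of the complement of $\Omega_r$, and put $v\coloneqq1-u$. By the Hopf lemma $g>0$ on $\partial\Omega_r$, so $u$ is smooth up to the boundary nearby. Let $H=(p-1)g_\nu/g$ be the mean curvature of $\partial\Omega_r$, and $\gamma\coloneqq\beta+p-2$. Differentiating $U_\beta$ gives
\begin{equation}\label{eq:Uprime}
U_\beta^{\prime-}(1)=\int_{\partial\Omega_r}g^{p-2}(z^\beta)_\nu=\beta\int_{\partial\Omega_r}g^\gamma\Big(\frac H{p-1}-kg\Big).
\end{equation}
We split $\partial\Omega_r$ into three parts.

\emph{The unit sphere outside $\mathcal N_r$.} By comparison, $v\ge v_0\coloneqq1-|x|^{-\sigma}$ in $\Omega_0$. So $g\ge\sigma$ on this part. Since $H/(p-1)=k\sigma$ here, the integrand in \eqref{eq:Uprime} is nonpositive.

\emph{The neck.} Let $M$ be the maximum of $v$ on $\bar\Omega_r\setminus\Omega_0$. It is attained on $\partial\Omega_0$, at the mouth of the tube. By comparison $v\le v_0+M$ in $\Omega_0$, so $v\le M'\coloneqq M+Cr$ within distance $20r$ of $e$. In this region $M'-v$ is nonnegative and $p$-harmonic, and it equals $M'$ on $\partial\Omega_r$. A barrier at the boundary and the Harnack inequality give $M'-v\ge cM'$ on $\mathcal N_r$. Thus $M\le(1-c)(M+Cr)$, that is $M\le Cr$.

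On the other hand $v((1+r)e)\ge cr$. By the Harnack inequality, $v\ge cr$ at the points of $\mathcal N_r$ whose distance from the boundary is comparable to $r$. Barriers now give $c\le g\le C$ on $\mathcal N_r\cap\partial\Omega_r$. This set has area at most $Cr^{N-1}$, and $|H|\le C/r$ on it. So it contributes at most $Cr^{N-2}$ to \eqref{eq:Uprime}.

\emph{The wall of the cavity.} On the remaining part $H\le-(N-1)$, and the area is at least $c$.

In case (iii), $v\ge cr$ on the sphere $\{|x-e|=2r\}\subset D_r$. By comparison, $v\ge cr^{1+\sigma}(|x-e|^{-\sigma}-1)$ in the part of $D_r$ outside this sphere. Hence $g\ge cr^{1+\sigma}$ on the wall, while $g\le C$ there by a barrier at unit scale. Therefore
\[
U_\beta^{\prime-}(1)\le Cr^{N-2}-c\,r^{\gamma^+(1+\sigma)} .
\]
Since $\gamma^+(1+\sigma)<\gamma_*(1+\sigma)=N-2$, this is negative for small $r$.

In case (iv), $v\ge cr$ on $\bar B_r(y)$, where $y\coloneqq(1-3r)e$. So $v\ge cr^{N-1}G(\cdot,y)$ in $D_r\setminus B_r(y)$, where $G$ is the Green function of the ball $D_r$. The Poisson kernel of $D_r$ at $y$ is at least $cr$, whence $g\ge cr^N$ on the wall. Here $\gamma=\beta$, so
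\[
U_\beta^{\prime-}(1)\le Cr^{N-2}-c\,r^{N\beta},
\]
which is negative for small $r$ when $\beta<\frac{N-2}N$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AFM} V. Agostiniani, M. Fogagnolo, L. Mazzieri, \emph{Sharp geometric inequalities for closed hypersurfaces in manifolds with nonnegative Ricci curvature}, Invent. Math. 222 (2020).
\bibitem{AFM2} V. Agostiniani, M. Fogagnolo, L. Mazzieri, \emph{Minkowski inequalities via nonlinear potential theory}, Arch. Ration. Mech. Anal. 244 (2022).
\bibitem{Akman} M. Akman, \emph{Brunn--Minkowski inequality for $p$-capacity of compact sets}, arXiv:2610.28421.
\bibitem{ADG} L. Ambrosio, S. Di Marino, N. Gigli, \emph{Perimeter as relaxed Minkowski content in metric measure spaces}, Nonlinear Anal. 153 (2017).
\bibitem{AH} L. Ambrosio, S. Honda, \emph{New stability results for sequences of metric measure spaces with uniform Ricci bounds from below}, in Measure Theory in Non-Smooth Spaces, De Gruyter, 2017.
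\bibitem{BK} Z. Balogh, A. Krist\'aly, \emph{Sharp isoperimetric and Sobolev inequalities in spaces with nonnegative Ricci curvature}, Math. Ann. 385 (2023).
\bibitem{BFM} L. Benatti, M. Fogagnolo, L. Mazzieri, \emph{Minkowski inequality on complete Riemannian manifolds with nonnegative Ricci curvature}, Anal. PDE 17 (2024).
\bibitem{BPP} L. Benatti, A. Pluda, M. Pozzetta, \emph{Fine properties of nonlinear potentials and a unified perspective on monotonicity formulas}, arXiv:2411.06462.
\bibitem{BV} L. Benatti, I. Y. Violo, \emph{Second-order estimates for the $p$-Laplacian in RCD spaces}, arXiv:2401.09982.
\bibitem{BB} A. Bj\"orn, J. Bj\"orn, \emph{Nonlinear Potential Theory on Metric Spaces}, EMS, 2011.
\bibitem{Col} T. H. Colding, \emph{New monotonicity formulas for Ricci curvature and applications. I}, Acta Math. 209 (2012).
\bibitem{CM} T. H. Colding, W. P. Minicozzi II, \emph{Ricci curvature and monotonicity for harmonic functions}, Calc. Var. Partial Differential Equations 49 (2014).
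\bibitem{CS} A. Colesanti, P. Salani, \emph{The Brunn--Minkowski inequality for $p$-capacity of convex bodies}, Math. Ann. 327 (2003).
\bibitem{EKS} M. Erbar, K. Kuwada, K.-T. Sturm, \emph{On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces}, Invent. Math. 201 (2015).
\bibitem{FMP} M. Fogagnolo, L. Mazzieri, A. Pinamonti, \emph{Geometric aspects of $p$-capacitary potentials}, arXiv:1803.10679.
\bibitem{G} N. Gigli, \emph{Nonsmooth differential geometry: an approach tailored for spaces with Ricci curvature bounded from below}, Mem. Amer. Math. Soc. 251 (2018).
\bibitem{GV} N. Gigli, I. Y. Violo, \emph{Monotonicity formulas for harmonic functions in ${\rm RCD}(0,N)$ spaces}, J. Geom. Anal. 33 (2023); arXiv:2101.03331.
\bibitem{GV2} N. Gigli, I. Y. Violo, \emph{Mean curvature and sharp Willmore inequalities in metric spaces}, arXiv:2607.27012.
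\bibitem{Han} B.-X. Han, \emph{Ricci tensor on ${\rm RCD}^*(K,N)$ spaces}, J. Geom. Anal. 28 (2018).
\bibitem{Huang} Z. Huang, \emph{Integral type Gauss--Green formula on non-collapsed RCD spaces and its applications}, arXiv:2606.01108.
\bibitem{KV} S. Kichenassamy, L. V\'eron, \emph{Singular solutions of the $p$-Laplace equation}, Math. Ann. 275 (1986).
\bibitem{Lewis} J. L. Lewis, \emph{Capacitary functions in convex rings}, Arch. Rational Mech. Anal. 66 (1977).
\bibitem{MMS} D. Matthes, R. J. McCann, G. Savar\'e, \emph{A family of nonlinear fourth order equations of gradient flow type}, Comm. Partial Differential Equations 34 (2009).
\bibitem{SV} S. Schulz, I. Y. Violo, \emph{Regularity for quasilinear elliptic equations in metric measure spaces}, arXiv:2510.27564.
\bibitem{WZ} X. Wang, L. Zhang, \emph{Local gradient estimate for $p$-harmonic functions on Riemannian manifolds}, Comm. Anal. Geom. 19 (2011).
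\bibitem{Wang} Y.-Z. Wang, \emph{Elliptic monotonicity formulas for $p$-Green functions}, arXiv:2611.32756.
\end{thebibliography}

\end{document}
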